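\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\n}[1]{\Vert #1\Vert}

\begin{document}
\title[A sharp inverse function theorem]{A sharp inverse function theorem for G\^ateaux-differentiable maps in Fr\'echet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve $F(x)=y$ in graded Fr\'echet spaces when $F$ is G\^ateaux-differentiable and its derivative has a tame right-inverse. No second derivative is used, and the first one need only have polynomial growth. Smooth data yield a smooth solution, which loses no more derivatives than the linearized problem, in all Sobolev or Besov norms at once. When tame estimates hold only up to a finite order, we find the exact range of regularities for which the equation can be solved. Counterexamples show that the remaining restrictions cannot be removed.
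\end{abstract}
\maketitle

\section{Introduction}

Let $X$ and $Y$ be graded Fr\'echet spaces, so that each carries an increasing sequence of norms $\n{\ }_k$, and let $F$ map a neighbourhood of $0$ in $X$ into $Y$, with $F(0)=0$. Ekeland \cite{E} showed, under mild side conditions, that a continuous and G\^ateaux-differentiable $F$ is locally onto as soon as $DF(x)$ has a right-inverse $L(x)$ with:
\begin{equation}\label{auto}
\n{L(x)v}_k\le m'_k\n{v}_{k+d_2}
\end{equation}
The right-hand side does not depend on $x$. In most applications of the Nash--Moser theorem it does, and derivatives are lost on $x$ as well as on $v$. Our purpose is to find out exactly what can be proved in that case without a second derivative.

Here is our first result in the space $C^\infty$ of smooth functions on a compact manifold, graded by the Sobolev norms.

\begin{theorem}\label{T1}
Let $k_0,\ell,d_2\ge0$, let $B=\{x\in C^\infty\mid\n{x}_{k_0}<1\}$, and let $F:B\to C^\infty$. Assume that there are numbers $a_k,b_k>0$ and integers $n_k\ge1$ such that, for all $x\in B$, $k\in\mathbb N$ and all smooth $u,v$:
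\begin{enumerate}
\item $F(0)=0$
\item $F$ is continuous and G\^ateaux-differentiable
\item $\n{DF(x)u}_k\le a_k(1+\n{x}_{n_k})^{n_k}\n{u}_{n_k}$
\item $DF(x)$ has a right-inverse $L(x)$
\item $\n{L(x)v}_k\le b_k\left(\n{v}_{k+d_2}+\n{x}_{k+\ell}\n{v}_{d_2}\right)$
\end{enumerate}
Take any $\sigma>\max\{k_0,\ell\}$. Then there are positive constants $r$ and $C_s$ such that, whenever $y\in C^\infty$ and $\n{y}_{\sigma+d_2}\le r$, some $x\in B$ satisfies $F(x)=y$ and:
\[
\forall s>0,\qquad \n{x}_s\le C_s\n{y}_{s+d_2}
\]
\end{theorem}

The general statement is Theorem \ref{T2}. Estimates which start at some order $s_0>0$ are covered by shifting the indices.

The classical theorems of Nash \cite{Nash}, Moser \cite{Moser} and Hamilton \cite{Ham} rest on a tame bound for $D^2F$. So do those of H\"ormander \cite{Hor} and of Baldi and Haus \cite{BH}, which reach the exact loss of derivatives in H\"older and in Sobolev spaces. Ekeland's theorem was extended by Huynh and Th\'era \cite{HT}, and freed of its side conditions by Ivanov and Zlateva \cite{IZ1,IZ2}, but always with estimates independent of $x$.

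The closest result is due to Ekeland and S\'er\'e \cite{ES}. They assume Condition 5, with a constant of size $\varepsilon^{-g}$, and a tame estimate on $DF$, with loss $d_1$. Given $s_1\ge\max\{d_1,\ell\}$, $\delta>s_1+d_2$ and $g'>g$, and provided that the estimates hold up to a large enough order, they solve $F(x)=y$ for $\n{y}_\delta\le r\varepsilon^{g'}$, with $\n{x}_{s_1}\le r^{-1}\varepsilon^{-g'}\n{y}_\delta$. In \cite{ES2} they obtain a continuous right-inverse when $DF$ is continuous. The endpoints $\delta=s_1+d_2$ and $g'=g$ are not reached, the order needed is not explicit, and the solution is not shown to be smooth when $y$ is. We settle these points as follows.

\begin{itemize}
\item The loss is exactly $d_2$, at all orders for one and the same solution, and $DF$ need not be tame (Theorem \ref{T2}).
\item Suppose $\ell>0$, $d_1+d_2>0$, and that the tame estimates hold up to order $S$ only. For $\sigma\ge\max\{d_1,\ell\}$, small data in $H^{\sigma+d_2}$ always yield solutions in $H^\sigma$ if
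\[
(S-\sigma)(\sigma-\ell)\ge(d_1+d_2)\,\sigma
\]
and in the class of Hilbert scales this condition is also necessary (Theorems \ref{T3} and \ref{T4}). In particular, a surjection theorem requires $\sqrt S\ge\sqrt\ell+\sqrt{d_1+d_2}$, and this is enough when $d_1\le\ell$.
\item When $\ell>0$, the endpoints $\sigma=\ell$ and $g'=g$ are false, and Condition 3 cannot be dropped (Proposition \ref{P}). We find the best value of $g'$ for which the solution obeys the linear bound.
\end{itemize}

As in \cite{E}, we prove existence and not uniqueness. Unlike \cite{E}, we need smoothing operators, so under (\ref{auto}) the results of \cite{E,IZ2} apply to more spaces.

The Newton step will be replaced by the following lemma. It is an approximate form of a result of Ivanov and Zlateva \cite[Section 3]{IZ2}, and we prove it with the kind of ordering which underlies Ekeland's variational principle.

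\begin{lemma}\label{L1}
Let $E$ and $Z$ be Fr\'echet spaces, and let $Q\subset E$ be closed, bounded and convex, with $0\in Q$. Let $G$ be a continuous and G\^ateaux-differentiable map from a neighbourhood of $Q$ into $Z$, let $g\in Z$, and let $p$ be a continuous seminorm on $Z$. Assume that for every $w\in Q$ there is some $h\in Q$ with $p(DG(w)h-g)<1$. Then there is some $w\in Q$ with:
\[
p(G(w)-G(0)-g)\le1
\]
\end{lemma}

\begin{proof}
On $[0,1]\times Q$, write $(t,w)\preceq(t',w')$ if:
\[
t\le t',\qquad w'-w\in(t'-t)Q,\qquad p\big(G(w')-G(w)-(t'-t)g\big)\le t'-t
\]
Since $Q$ is convex, this is an order. Along a chain $t$ converges, and $w$ is a Cauchy net because $Q$ is bounded. The limit is an upper bound of the chain, because $Q$ is closed and $G$ is continuous. By Zorn's lemma there is a maximal element $(t,w)\succeq(0,0)$. Suppose $t<1$, and take $h$ as in the statement. For small $\tau>0$ we have $w+\tau h\in(t+\tau)Q\subset Q$ and $(t,w)\preceq(t+\tau,w+\tau h)$, contradicting maximality. So $t=1$.
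\end{proof}

We apply the lemma once to each dyadic block of $y$. The unknown is smoothed at a higher frequency than the block, an idea taken from \cite{ES}. The errors are fed back by H\"ormander's telescoping scheme, in the dyadic form of \cite{BH}.

Section 2 contains the definitions and the statements. The existence theorems are proved in Section 3, and the counterexamples are built in Section 4.

\section{The Inverse Function Theorem}

Let $I$ be $[0,\infty)$ or a compact interval $[0,\bar s]$.

\begin{definition}
A \emph{scale} is a decreasing family of Banach spaces $(X_s)_{s\in I}$, with $\n{\ }_s\le\n{\ }_t$ for $s\le t$, together with linear maps $\Pi_\theta$, $\theta\ge1$, from $X_0$ into $X:=\cap_sX_s$ such that:
\begin{equation}\label{sm}
\n{\Pi_\theta x}_t\le C\theta^{(t-s)^+}\n{x}_s,\qquad
\n{x-\Pi_\theta x}_t\le C\theta^{t-s}\n{x}_s\ \text{ if }t\le s
\end{equation}
where $C$ stays bounded when $s$ and $t$ do.
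\end{definition}

The $\Pi_\theta$ need not be projections. Optimizing over $\theta$ gives the usual interpolation inequality $\n{x}_s\le C\n{x}_{t_0}^{1-\vartheta}\n{x}_{t_1}^{\vartheta}$ for $s=(1-\vartheta)t_0+\vartheta t_1$. For $t_0<s<t_1$ and $1\le q\le\infty$, set:
\[
K_j(x)=\inf_{x=x'+x''}\left\{2^{j(s-t_0)}\n{x'}_{t_0}+2^{j(s-t_1)}\n{x''}_{t_1}\right\},\qquad
\n{x}_{s,q}=\n{(K_j(x))_{j\ge0}}_{\ell^q}
\]
This is a norm on the real interpolation space $X_{s,q}:=(X_{t_0},X_{t_1})_{\vartheta,q}$. By (\ref{sm}) and the interpolation inequality, each $X_t$ with $t\le T$ is of class $\mathcal C(t/T)$ for the couple $(X_0,X_T)$. The reiteration theorem \cite[Theorem 3.5.3]{BL} then gives $X_{s,q}=(X_0,X_T)_{s/T,q}$ for $T\ge t_1$, so the choice of $t_0,t_1$ only changes the norm into an equivalent one. For $s<s'$ we have continuous inclusions:
\[
X_{s',\infty}\subset X_{s,1}\subset X_s\subset X_{s,\infty}
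\]
For Sobolev spaces $X_{s,2}=X_s$, and for H\"older--Zygmund spaces $X_{s,\infty}=X_s$.

\begin{definition}
Given $k_0\ge0$, a pair $(\sigma,q)$ is \emph{admissible} if $\sigma>k_0$, or if $\sigma=k_0$, $q<\infty$ and $X_{\sigma,q}\subset X_\sigma$.
\end{definition}

\begin{theorem}[Inverse Function Theorem]\label{T2}
Let $(X_s)$ and $(Y_s)$ be scales indexed by $[0,\infty)$. Let $k_0\ge\ell\ge0$, $d_2\ge0$ and $B=\{x\in X\mid\n{x}_{k_0}<1\}$. Assume that $F:B\to Y$ satisfies Conditions 1 to 5 for $u\in X$ and $v\in Y$. Let $(\sigma,q)$ be admissible, with $\sigma>\ell$.

Then there are positive constants $r$ and $C_{s,q'}$ with the following property. If $\n{y}_{\sigma+d_2,q}\le r$, there are points $x_j\in B$ which converge in $X_{k_0}$ to some $x$, with $\n{x}_{k_0}<1$, such that $F(x_j)\to y$ in $Y_0$ and:
\begin{equation}\label{all}
\n{x}_{s,q'}\le C_{s,q'}\n{y}_{s+d_2,q'}
\end{equation}
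for all $s>0$ and $q'\in[1,\infty]$ such that $y\in Y_{s+d_2,q'}$. If $y\in Y$, then $x\in B$ and $F(x)=y$.
\end{theorem}

Theorem \ref{T1} is the case $q=q'=2$, after replacing $k_0$ by $\max\{k_0,\ell\}$. Two consequences correspond to the corollaries of \cite{E}. The first is immediate.

\begin{corollary}[Finite regularity]
If $F$ extends to a continuous map $\bar F$ from the open unit ball of $X_{k_0}$ into $Y_0$, then $\bar F(x)=y$, whether or not $y$ is smooth.
\end{corollary}

\begin{corollary}[Lipschitz estimate]
Let $x_0\in B$. If $y\in Y$ and $\n{y-F(x_0)}_{\sigma+d_2,q}$ is small enough, there is some $x\in B$ with $F(x)=y$ and:
\[
\n{x-x_0}_{s,q'}\le C_{s,q'}(x_0)\n{y-F(x_0)}_{s+d_2,q'}
\]
for all $s>0$ and $q'$. In particular, $F:B\to Y$ is an open map.
\end{corollary}

\begin{proof}
With $\rho=1-\n{x_0}_{k_0}$, the map $x\mapsto F(x_0+\rho x)-F(x_0)$ satisfies Conditions 1 to 5, since $\n{x_0}_{k+\ell}\n{v}_{d_2}\le C\n{v}_{k+d_2}$.
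\end{proof}

We turn to estimates of finite order. Fix $\ell>0$ and $d_1,d_2\ge0$ with $d:=d_1+d_2>0$, set $k_0=\max\{d_1,\ell\}$, and let $S>k_0$. The scales are now defined at least on $[0,S+\max\{\ell,d_2\}]$, and $B_{k_0}$ is the open unit ball of $X_{k_0}$.

\begin{definition}
A continuous map $F:B_{k_0}\to Y_0$ with $F(0)=0$ is \emph{tame of order $S$}, with constants $a,b>0$, if the following hold. On $B_{k_0}\cap X_S$ it is continuous and G\^ateaux-differentiable from $X_S$ into $Y_{S-d_1}$, with:
\begin{equation}\label{D}
\n{DF(x)u}_s\le a\left(\n{u}_{s+d_1}+\n{x}_{s+d_1}\n{u}_{d_1}\right),\qquad s\in\{0,S-d_1\}
\end{equation}
For $x\in B_{k_0}\cap X_{S+\ell}$, there is a right-inverse $L(x):Y_{S+d_2}\to X_S$ of $DF(x)$, with:
\begin{equation}\label{I}
\n{L(x)v}_s\le b\left(\n{v}_{s+d_2}+\n{x}_{s+\ell}\n{v}_{d_2}\right),\qquad s\in\{0,S\}
\end{equation}
\end{definition}

The relevant set of regularities is:
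\[
\Sigma=\{\sigma\ge k_0\mid(S-\sigma)(\sigma-\ell)\ge d\sigma\}
\]
It is a compact interval, possibly empty, contained in $(\ell,S-d)$.

\begin{theorem}\label{T3}
Let $\sigma\in\Sigma$ and let $(\sigma,q)$ be admissible. There are $c,C>0$ such that, if $F$ is tame of order $S$ and
\begin{equation}\label{rad}
\n{y}_{\sigma+d_2,q}\le c\,b^{-1}(1+ab)^{-\ell/(S-\sigma-d)}
\end{equation}
then some $x\in B_{k_0}$ satisfies:
\begin{equation}\label{lin}
F(x)=y,\qquad\n{x}_{\sigma,q}\le Cb\n{y}_{\sigma+d_2,q}
\end{equation}
The constants depend only on the indices, on the constants in (\ref{sm}) and on the norm of the inclusion $X_{\sigma,q}\subset X_{k_0}$.

Assume moreover that $q<\infty$, and that $x\mapsto DF(x)u$ is continuous from $B_{k_0}\cap X_S$ into $Y_{S-d_1}$ for each $u\in X_S$. Then $y\mapsto x$ can be chosen continuous from the ball (\ref{rad}) into $X_{\sigma,q}$.
\end{theorem}

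To compare with \cite{ES}, fix $a$ and take $b\sim\varepsilon^{-g}$, $\sigma=\delta-d_2$ and $q=\infty$. We recover their theorem for tame right-invertible derivatives, with the explicit values:
\[
S\ge\sigma+\frac{d\sigma}{\sigma-\ell},\qquad g'=g\left(1+\frac{\ell}{S-\sigma-d}\right)
\]
and with $\varepsilon^{-g}$ instead of $\varepsilon^{-g'}$ in the bound on $x$. The set $\Sigma$ cannot be enlarged, even if one accepts a greater loss of derivatives:

\begin{theorem}\label{T4}
Let $k_0\le\tau\le\sigma$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Sigma\cap[\tau,\sigma]\ne\varnothing$.
\item[(b)] For all scales on $[0,\infty)$ with $X_{s,2}=X_s$ and $Y_{s,2}=Y_s$ for $s>0$, and every $F$ tame of order $S$, the set $F(B_{k_0}\cap X_\tau)$ contains a neighbourhood of $0$ in $Y_{\sigma+d_2}$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorems \ref{T2} and \ref{T3}}

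We first put the two theorems in a common form. We then construct the solution, estimate it at all orders, and finally make it depend continuously on $y$. Throughout, $\delta=\sigma+d_2$, and we may assume $y\ne0$.

\subsection{Step 1}

In either scale, set $R_0=\Pi_1$ and $R_j=\Pi_{2^j}-\Pi_{2^{j-1}}$. By (\ref{sm}):
\begin{equation}\label{R}
\forall t,t'\in I,\qquad\n{R_jx}_t\le C2^{j(t-t')}\n{x}_{t'}
\end{equation}

\begin{lemma}\label{L2}
Let $t_0<s<t_1$.
\begin{enumerate}
\item[(a)] If $x\in X_{s,q}$, then $\n{R_jx}_t\le C2^{j(t-s)}K_j(x)$ for every $t\in I$.
\item[(b)] Let $\lambda_j=K2^{\kappa j}$ with $K,\kappa\ge1$, and let $\beta\in\ell^q$. If $\n{u_j}_t\le\lambda_j^{t-s}\beta_j$ for $t\in\{t_0,t_1\}$, then $\sum u_j$ converges in $X_{t_0}$, and $\n{\sum u_j}_{s,q}\le C\n{\beta}_{\ell^q}$ with $C$ independent of $K$. If $q<\infty$, the series converges in $X_{s,q}$.
\end{enumerate}
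\end{lemma}

\begin{proof}
For (a), apply (\ref{R}) to $x'$ and $x''$. For (b), set $\epsilon=\min\{s-t_0,t_1-s\}$. Then $K_n(u_j)\le\min\{2^n/\lambda_j,\lambda_j/2^n\}^\epsilon\beta_j$. The row and column sums of this kernel are bounded independently of $K$, so it acts boundedly on $\ell^q$. The last claim follows by considering the tails of the series.
\end{proof}

In both theorems we shall have numbers $T>\delta$, $d_1$ and $S>\sigma+d$, where $d=d_1+d_2>0$, such that (\ref{I}) holds, such that:
\begin{equation}\label{kappa}
\kappa:=\frac{S-\sigma}{S-\sigma-d}>1,\qquad\kappa\ell\le\sigma
\end{equation}
and such that, whenever $x\in X$, $\n{x}_{k_0}<1$ and $\n{x}_S\le\theta^{S-\sigma}$:
\begin{equation}\label{H}
\n{DF(x)(1-\Pi_\theta)h}_t\le Ca\,\theta^{t+d_1-S}\n{h}_S,\qquad t\in\{0,T\},\ h\in E
\end{equation}

For Theorem \ref{T3}, take $T=S-d_1$, $E=X_S$ and $Z=Y_T$. The inequality $\kappa\ell\le\sigma$ is the one which defines $\Sigma$. Estimate (\ref{H}) follows from (\ref{D}) and (\ref{sm}), because $\n{x}_{d_1}<1$ and $\n{x}_S\,\theta^{d_1-S}\le\theta^{d_1-\sigma}\le1$.

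For Theorem \ref{T2}, take $E=X$, $Z=Y$ and an integer $T>\delta$. Set $n=n_T$, $a=a_T$ and $d_1=n^2+n$. Choose an integer $S>\sigma+d$ so large that $\kappa\ell<\sigma$, and set $b=\max\{b_0,b_S\}$. By interpolation $\n{x}_n\le C\theta^n$. Condition 3 then bounds the left-hand side of (\ref{H}) by $Ca\,\theta^{n^2}\theta^{n-S}\n{h}_S$, as desired.

Replacing $F,y,L,a$ by $bF,by,L/b,ab$, we assume from now on that $b=1$.

\subsection{Step 2}

In this step, constants do not depend on $j$, $y$, $a$, or on the number $K\ge1$ which is fixed in (\ref{K}) below. Set:
\[
\Theta_j=K2^{\kappa j},\qquad M_{ji}=\min\{2^j/\Theta_i,\ \Theta_i/2^j\}^{\min\{\delta,T-\delta\}}
\]
As in Lemma \ref{L2}, the matrix $M$ is bounded on $\ell^q$, uniformly in $K$. Fix a constant $\eta\in(0,1]$ with $\eta\n{M}\le1/2$. Let $c_j=K_j(y)>0$ be the sequence which defines $\n{y}_{\delta,q}$, and let $\gamma=\sum_{n\ge0}(\eta M)^nc$. Then:
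\begin{equation}\label{gam}
\gamma_j=c_j+\eta\sum_iM_{ji}\gamma_i>0,\qquad\Gamma:=\n{\gamma}_{\ell^q}\le2\n{y}_{\delta,q}
\end{equation}
We assume that $K^\ell\Gamma$ is smaller than a suitable constant.

Starting from $x_0=0$, we shall choose vectors $w_j\in E$ and define:
\begin{align*}
z_j&=y-\sum_{i<j}e_i,& g_0&=\Pi_1y,\quad g_j=\Pi_{2^j}z_j-\Pi_{2^{j-1}}z_{j-1},\\
x_{j+1}&=x_j+\Pi_{\Theta_j}w_j,& e_j&=F(x_{j+1})-F(x_j)-g_j
\end{align*}
We claim that, for some constant $A$, this can be done with:
\begin{align}
\n{w_j}_t&\le A2^{j(t-\sigma)}\gamma_j,&&t\in\{0,S\}\label{w}\\
\n{e_j}_t&\le\eta\,\Theta_j^{t-\delta}\gamma_j,&&t\in\{0,T\}\label{e}
\end{align}

Suppose this has been done at all steps before $j$. With the convention $e_{-1}=0$:
\begin{equation}\label{g}
g_j=R_jy-\sum_{i\le j-2}R_je_i-\Pi_{2^j}e_{j-1}
\end{equation}
Use (\ref{R}) with $t'=0$ if $\Theta_i\ge2^j$, and with $t'=T$ otherwise. By (\ref{e}) we get:
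\[
\n{R_je_i}_t\le C2^{j(t-\delta)}\eta M_{ji}\gamma_i
\]
The same bound, with $i=j-1$, holds for $\Pi_{2^j}e_{j-1}$: use (\ref{e}) with $t=0$ and the fact that $2^j\le2\Theta_{j-1}$. By Lemma \ref{L2}(a) and (\ref{gam}):
\begin{equation}\label{gb}
\n{g_j}_t\le C_12^{j(t-\delta)}\gamma_j,\qquad t\in\{d_2,S+d_2\}
\end{equation}
The constant $C_1$ does not depend on $A$, and we take $A=3C_1$.

Let $Q_j^0$ be the set of all $w\in E$ which satisfy the bounds (\ref{w}), and write $\xi_j(w)=x_j+\Pi_{\Theta_j}w\in X$. For $w\in Q^0_j$, Lemma \ref{L2}(b) and (\ref{sm}) give:
\begin{gather*}
\n{\xi_j(w)}_{\sigma,q}\le C\Gamma,\qquad\n{\xi_j(w)}_S\le C2^{j(S-\sigma)}\Gamma,\\
\n{\xi_j(w)}_{S+\ell}\le C\Theta_j^\ell2^{j(S-\sigma)}\Gamma
\end{gather*}
Since $\Gamma$ is small and $(\sigma,q)$ is admissible, $\n{\xi_j(w)}_{k_0}\le1/2$ and $\n{\xi_j(w)}_S\le\Theta_j^{S-\sigma}$. So we may define:
\[
H_j(w)=L(\xi_j(w))g_j
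\]
By (\ref{kappa}) we have $\Theta_j^\ell2^{-j\sigma}\le K^\ell$. Hence (\ref{I}) and (\ref{gb}) yield:
\begin{align*}
\n{H_j(w)}_0&\le2\n{g_j}_{d_2}\le2C_12^{-j\sigma}\gamma_j\\
\n{H_j(w)}_S&\le C_12^{j(S-\sigma)}\gamma_j\,(1+CK^\ell\Gamma)\le2C_12^{j(S-\sigma)}\gamma_j
\end{align*}
Thus $H_j$ maps $Q_j^0$ into $\frac23Q_j^0$.

Now set $G_j(w)=F(\xi_j(w))$. Since $DF(\xi_j(w))H_j(w)=g_j$, we have:
\begin{equation}\label{def}
DG_j(w)H_j(w)-g_j=-DF(\xi_j(w))(1-\Pi_{\Theta_j})H_j(w)
\end{equation}
For $t\in\{0,T\}$, by (\ref{H}) and the definition of $\kappa$, the $t$-norm of (\ref{def}) is at most:
\[
C_2a\,\Theta_j^{t+d_1-S}2^{j(S-\sigma)}\gamma_j=C_2aK^{-(S-\sigma-d)}\,\Theta_j^{t-\delta}\gamma_j
\]
This is at most $\frac\eta2\Theta_j^{t-\delta}\gamma_j$ if we choose:
\begin{equation}\label{K}
K^{S-\sigma-d}=1+2C_2a/\eta
\end{equation}

Let $Q_j$ be the smallest closed convex subset of $Q_j^0$ which contains $0$ and is mapped into itself by $H_j$. The closed convex hull of $\{0\}\cup H_j(Q_j)$ lies in $Q_j$ and has the same properties, so it equals $Q_j$. The set $Q_j$ is bounded in $E$. For Theorem \ref{T3} this is clear. For Theorem \ref{T2}, $\xi_j(Q_j^0)$ is bounded in $X$, and so is $H_j(Q_j^0)$ by Condition 5.

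Let $\mathcal T_j=\{0,T\}$ for Theorem \ref{T3}, and $\mathcal T_j=\{0,1,\dots,j\}\cup\{T\}$ for Theorem \ref{T2}. For $t\in\mathcal T_j$, let $\omega_{j,t}$ be the supremum over $Q_j$ of the $t$-norm of (\ref{def}). It is finite, by the above or by Condition 3. Set:
\[
\nu_j=\min\left\{\tfrac\eta2\Theta_j^{-\delta}\gamma_j,\ 2^{-j^2}\n{y}_0\right\}>0,\qquad
p(z)=\max_{t\in\mathcal T_j}\frac{\n{z}_t}{\omega_{j,t}+\nu_j}
\]
Lemma \ref{L1}, applied to $G_j$, $Q_j$ and $g_j$, provides $w_j\in Q_j$ such that:
\begin{equation}\label{om}
\forall t\in\mathcal T_j,\qquad\n{e_j}_t\le\omega_{j,t}+\nu_j
\end{equation}
So (\ref{w}) and (\ref{e}) hold, and the induction is complete.

The sequence $x_j$ converges in $X_{k_0}$. If $\sigma>k_0$, this is because $\n{w_j}_{k_0}\le C2^{j(k_0-\sigma)}$ by interpolation. If $\sigma=k_0$, it follows from Lemma \ref{L2}(b). The limit satisfies $\n{x}_{k_0}\le1/2$ and $\n{x}_{\sigma,q}\le C\Gamma$. Summing the definitions of the $e_i$, we find:
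\[
F(x_{j+1})-y=e_j-(1-\Pi_{2^j})z_j
\]
By (\ref{e}) and Lemma \ref{L2}(b), $z_j$ is bounded in $Y_{\delta,q}$, hence in $Y_{\delta/2}$. It follows that $F(x_j)\to y$ in $Y_0$. By (\ref{K}), the smallness of $K^\ell\Gamma$ follows from (\ref{rad}) when $c$ is small. This proves the first part of Theorem \ref{T3}.

\subsection{Step 3}

We finish the proof of Theorem \ref{T2}. Constants may now depend on $F$ and on the orders of the norms involved, but not on $j$ or $y$. Since $Q_j$ is the closed convex hull of $\{0\}\cup H_j(Q_j)$, we have, for $k\in\mathbb N$:
\[
\rho_{j,k}:=\sup_{w\in Q_j}\n{w}_k=\sup_{w\in Q_j}\n{H_j(w)}_k<\infty
\]
For $w\in Q_j$, (\ref{sm}) and (\ref{w}) give two bounds:
\[
\n{\xi_j(w)}_{k+\ell}\le C\Theta_j^\ell\sum_{i\le j}\rho_{i,k},\qquad
\n{\xi_j(w)}_{k+\ell}\le C\Theta_j^{k+\ell}
\]
Here $\kappa\ell<\sigma$, so $\Theta_j^\ell\n{g_j}_{d_2}\le C2^{j(\kappa\ell-\sigma)}$ tends to $0$. Insert the first bound in Condition 5 when $j$ is large, and the second for the finitely many other $j$. For every $\alpha>0$ we obtain a constant $C$ such that:
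\[
\forall j,\qquad\rho_{j,k}\le C\n{g_j}_{k+d_2}+\alpha\sum_{i\le j}\rho_{i,k}
\]
Given $\lambda>0$, take $\alpha=(1-2^{-\lambda})/2$ and multiply by $2^{-j\lambda}$. The last term can then be absorbed, and for all $J$ and $q'$:
\begin{equation}\label{abs}
\big\Vert(2^{-j\lambda}\rho_{j,k})_{j\le J}\big\Vert_{\ell^{q'}}\le C\big\Vert(2^{-j\lambda}\n{g_j}_{k+d_2})_{j\le J}\big\Vert_{\ell^{q'}}
\end{equation}

We now show that the errors are rapidly decreasing. The sequence $\zeta_j=\n{y}_0+\sum_{i<j}\n{e_i}_0$ is non-decreasing, it is bounded by a constant because of (\ref{e}), and $\n{g_j}_t\le C2^{jt}\zeta_j$. Taking $\lambda=k+d_2$ and $q'=\infty$ in (\ref{abs}), we get, for $k\ge1$ and $w\in Q_j$:
\[
\rho_{j,k}\le C2^{j(k+d_2)}\zeta_j,\qquad\n{\xi_j(w)}_k\le C2^{j(k+d_2)}
\]
Let $t\in\mathbb N$ and $n=n_t$. For $j\ge t$ and any integer $k\ge n$, Condition 3 and (\ref{def}) give:
\[
\omega_{j,t}\le C2^{jn(n+d_2)}\,\Theta_j^{n-k}\,2^{j(k+d_2)}\zeta_j
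\]
Since $\kappa>1$ and $k$ is arbitrary, (\ref{om}) shows that, for every $N$:
\begin{equation}\label{fast}
\n{e_j}_t\le C_{t,N}2^{-jN}\zeta_j
\end{equation}
This also holds for the finitely many $j<t$. Indeed, the mean value inequality for $G_j$ on the segment $[0,w_j]\subset Q_j$ then gives $\n{e_j}_t\le\n{g_j}_t+C\rho_{j,n}\le C\zeta_j$.

With $t=0$ and $N=1$, (\ref{fast}) yields $\zeta_{j+1}\le(1+C2^{-j})\zeta_j$, so that $\zeta_j\le C\n{y}_0$. Writing (\ref{fast}) into (\ref{g}), and using (\ref{R}) with $t'=t+N$, we conclude that:
\[
\forall t,N,\qquad\n{g_j-R_jy}_t\le C_{t,N}2^{-jN}\n{y}_0
\]

Now let $y\in Y_{s+d_2,q'}$ with $s>0$, and take an integer $k>s$. By the last estimate and Lemma \ref{L2}(a), there is a sequence $\beta$ such that:
\[
\n{g_j}_t\le2^{j(t-s-d_2)}\beta_j\ \text{ for }t\in\{d_2,k+d_2\},\qquad\n{\beta}_{\ell^{q'}}\le C\n{y}_{s+d_2,q'}
\]
Hence $\n{w_j}_0\le\rho_{j,0}\le2\n{g_j}_{d_2}\le2^{1-js}\beta_j$. By (\ref{abs}) with $\lambda=k-s$, we also have $\n{w_j}_k\le2^{j(k-s)}\beta'_j$ with $\n{\beta'}_{\ell^{q'}}\le C\n{\beta}_{\ell^{q'}}$. Lemma \ref{L2}(b) gives (\ref{all}).

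If $y\in Y$, these bounds hold for every $s$, and $\sum\n{w_j}_{s/2}<\infty$ by interpolation. So $x_j\to x$ in $X$, and $F(x)=y$ by continuity. Theorem \ref{T2} is proved.

\subsection{Step 4}

It remains to prove the last part of Theorem \ref{T3}. As in \cite{ES2}, we use a partition of unity. Let $P$ be the ball (\ref{rad}) with the origin removed. Since each $K_j$ is a norm, $y\mapsto\gamma(y)$ is continuous from $P$ into $\ell^q$.

Suppose that $w_0,\dots,w_{j-1}$ have been chosen as continuous maps $P\to X_S$ satisfying (\ref{w}) and (\ref{e}). Then $x_j$ and $g_j$ depend continuously on $y$. Let $U\subset P\times X_S$ be the open set of all $(y,w)$ for which the bounds (\ref{w}) hold strictly. By Step 2, for each $(y,w)\in U$ there is some $h$ such that:
\begin{equation}\label{open}
(y,h)\in U,\qquad\n{DG_j(w)h-g_j}_t<\eta\,\Theta_j^{t-\delta}\gamma_j\quad\text{for }t\in\{0,T\}
\end{equation}
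These conditions are convex in $h$, and open in $(y,w)$ when $h$ is fixed. A locally Lipschitz partition of unity on the metric space $U$ therefore yields a locally Lipschitz map $h(y,w)$ satisfying (\ref{open}).

Solve $\dot w=h(y,w)$ with $w(0)=0$. By the first condition in (\ref{open}), the solution stays in $U$ and exists up to time $1$. The point $w_j(y):=w(1)$ depends continuously on $y$ and satisfies (\ref{w}). The map $G_j$ is G\^ateaux-differentiable, and locally Lipschitz by (\ref{D}), so the chain rule applies along the trajectory. The second condition in (\ref{open}) then gives (\ref{e}).

By Lemma \ref{L2}(b), $\n{x-x_J}_{\sigma,q}\le C\n{(\gamma_j(y))_{j\ge J}}_{\ell^q}$. Since $q<\infty$, this tends to $0$ uniformly on compact subsets of $P$. So $x$ is continuous on $P$, and it is continuous at $0$ by (\ref{lin}). \qed

\section{Counterexamples}

In this section $\ell>0$, and subscripts denote coordinates. We use sequence spaces in which each coordinate has a frequency $\theta_i\ge1$, and $\Pi_\theta$ deletes the coordinates whose frequency exceeds $\theta$. Unless otherwise stated:
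\[
\n{x}_s^2=\sum\theta_i^{2s}x_i^2,\qquad\n{y}_s^2=\sum\theta_i^{2(s-d_2)}y_i^2
\]
These scales satisfy (\ref{sm}) with $C=1$, and $X_{s,2}=X_s$, $Y_{s,2}=Y_s$.

For $\Theta\ge1$ and $0<\alpha\le1$, let $f_{\Theta,\alpha}(t)=\Theta^{-\ell}\operatorname{arsinh}(\Theta^\ell t/\alpha)$. This function satisfies:
\begin{equation}\label{f}
\alpha\le\frac1{f'(t)}\le\alpha+\Theta^\ell|t|,\qquad
\sup_{|t|\le1}|f(t)|\le\Theta^{-\ell}\log(1+2\Theta^\ell/\alpha)
\end{equation}
So its derivative has a tame inverse, although its range is very small.

A \emph{chain} of length $N$ has coordinates $x_i$ and $y_i$ of frequency $\theta_i$, for $0\le i\le N$, and $x'_i$ of frequency $\Theta_i\ge\theta_i$, for $0\le i<N$. Given $f_i=f_{\Theta_i,\alpha_i}$ and smooth functions $\psi_i$ with $\psi_i(0)=0$, we define $y=F(x)$ by:
\[
y_0=x_0,\qquad y_{i+1}=x_{i+1}-\psi_i\big(x_i-f_i(x'_i)\big)
\]
A right-inverse $u=L(x)v$ is given by $u_i=v_i$ and $u'_i=v_i/f_i'(x'_i)$. For any direct sum of chains, (\ref{f}) gives:
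\begin{equation}\label{ch}
\n{L(x)v}_s\le\big(1+\sup\alpha_i(\Theta_i/\theta_i)^s\big)\n{v}_{s+d_2}+\n{x}_{s+\ell}\n{v}_{d_2}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T4}]
If (a) holds, apply Theorem \ref{T3} with $q=2$ at a point of $\Sigma\cap[\tau,\sigma]$. Suppose now that (a) fails. Set $\Phi(\rho)=S-d-\ell(S-\rho)/\rho$. Then:
\[
\rho-\Phi(\rho)=d-(S-\rho)(\rho-\ell)/\rho
\]
has a positive minimum on $[\tau,\sigma]$. Start from $\sigma_0=\sigma$. As long as $\sigma_i\ge\tau$, choose $\kappa_i$ slightly larger than $\sigma_i/\ell\ge1$, and set:
\[
\sigma_{i+1}=S-d-(S-\sigma_i)/\kappa_i
\]
This is as close to $\Phi(\sigma_i)$ as we wish, so we can arrange that $\sigma_i$ decreases and that $\sigma_N<\tau$ for some $N$.

Let $F$ be the direct sum, over $n\ge1$, of the chains of length $N$ defined by:
\[
\theta_0=2^n,\quad\Theta_i=\theta_{i+1}=\theta_i^{\kappa_i},\quad\alpha_i=(\theta_i/\theta_{i+1})^S,\quad\psi_i(t)=\alpha_i\theta_{i+1}^d\,t
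\]
By (\ref{ch}), estimate (\ref{I}) holds with $b=2$ for all $s\le S$. For $0\le s\le S-d_1$ we have:
\[
\theta_{i+1}^{s-d_2}\psi_i'\le\theta_i^{s+d_1},\qquad\theta_{i+1}^{s-d_2}\psi_i'f_i'\le\theta_{i+1}^{s+d_1}
\]
So $F$ is Lipschitz from $X_{s+d_1}$ into $Y_s$. It is G\^ateaux-differentiable by dominated convergence, and $\n{DF(x)u}_s\le3\n{u}_{s+d_1}$. Hence $F$ is tame of order $S$.

Given $\varepsilon>0$, let $y$ have the coordinate $y_0=\varepsilon n^{-1}\theta_0^{-\sigma}$ in the $n$th chain, for every $n$, and all other coordinates equal to $0$. Then $\n{y}_{\sigma+d_2}\le2\varepsilon$. Suppose that $F(x)=y$ with $x\in B_{k_0}$. By (\ref{f}), $|f_i(x_i')|\le Cn\theta_i^{-\kappa_i\ell}$, and $\kappa_i\ell>\sigma_i$. For large $n$, induction on $i$ gives:
\[
x_{i+1}=\alpha_i\theta_{i+1}^d\big(x_i-f_i(x'_i)\big)\ge\tfrac12\,\theta_i^S\theta_{i+1}^{d-S}x_i\ge2^{-i-1}\varepsilon n^{-1}\theta_{i+1}^{-\sigma_{i+1}}
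\]
So $\theta_N^\tau x_N\to\infty$ as $n\to\infty$, and $x\notin X_\tau$. Thus (b) fails.
\end{proof}

\begin{proposition}\label{P}
Let $\ell>0$.
\begin{enumerate}
\item[(i)] Theorem \ref{T2} fails for $\sigma=k_0=\ell$ and $q=1$, even if $DF$ is tame and invertible.
\item[(ii)] If Condition 3 is weakened to $\n{DF(x)u}_k\le C(k,\n{x}_{k+3})\n{u}_k$, with $C$ locally bounded, then $F(B)$ need not be a neighbourhood of $0$ in $Y$.
\item[(iii)] The exponent $\ell/(S-\sigma-d)$ in Theorem \ref{T3} cannot be lowered. Even if the bound on $x$ is given up, no radius of the form $c(a)/b$ ensures the existence of a solution in $B_{k_0}$.
\item[(iv)] For general scales, (\ref{all}) cannot be replaced by $\n{x}_s\le C\n{y}_{s+d_2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Set $y_n=f_{\Theta_n,\alpha_n}(x_n)$ for $n\ge1$, where $y_n$ has frequency $2^n$, $x_n$ has frequency $\Theta_n=2^{n+\sqrt n}$, and $\alpha_n=2^{-n}$. Then $\n{DF(x)u}_k\le\n{u}_{k+1}$. Condition 5 holds by (\ref{f}), because $\sup_n2^{k\sqrt n-n}<\infty$. On the unit ball we have $|y_n|\le Cn2^{-\ell n-\ell\sqrt n}$. The vector whose only non-zero coordinate is $y_n=n^{-1}2^{-\ell n}$ tends to $0$ in $Y_{\ell+d_2,1}$, and for large $n$ it lies outside the closure of $F(B)$.

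(ii) Take $d_2=0$. Fix a smooth $\chi:\mathbb R\to[0,1]$, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[\frac34,\infty)$. The $n$th chain has length $n$ and starts from $\theta_0=2^n$. Given $\theta_i$, set $\epsilon_i=\theta_i^{i-n}$. For $i<n$, choose $\Theta_i\ge\theta_i$ so large that, with $\alpha_i=\Theta_i^{-n}$, we have $|f_i|\le\epsilon_i/4$ on $[-1,1]$. Then set:
\[
\theta_{i+1}=1/(\epsilon_i\alpha_i)\ge\theta_i,\qquad\psi_i(t)=\epsilon_{i+1}\chi(t/\epsilon_i)
\]
Condition 5 follows from (\ref{ch}), since only the chains with $n<k$ can make the supremum exceed $1$.

Fix $k$, and consider the term $\theta_{i+1}^k\psi_i(x_i-f_i(x'_i))$. Its partial derivatives are bounded by $C\theta_{i+1}^{k+2-(n-i)}$. If $n-i\ge k+3$, this is at most $C2^{-n}$, which is summable over all $i$ and $n$. If $n-i\le k+2$, then $|x_i|\le2^{-n}\epsilon_i\n{x}_{k+3}$, so the term vanishes at every $x\in B$ with $4\n{x}_{k+3}<2^n$. Only finitely many terms of this second kind remain when $\n{x}_{k+3}$ is bounded. So $F:B\to Y$ is continuous and G\^ateaux-differentiable, with the stated bound.

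Let $y$ have the single non-zero coordinate $y_0=\epsilon_0=2^{-n^2}$, in the $n$th chain. It tends to $0$ in $Y$ as $n\to\infty$. If $F(x)=y$ with $x\in B$, then $x_i=\epsilon_i$ for every $i$, by induction. But $\epsilon_n=1$, which contradicts $x\in B$.

(iii) Take one chain with $N=1$, $\theta_0=1$, $\Theta_0=\theta_1=\Theta$ large, $\alpha_0=\Theta^{-S}$ and $\psi_0(t)=\Lambda\Theta^{d-S}t$, where $\Lambda=\Theta^{S-\sigma-d}\log\Theta$. It is tame of order $S$ with $a=3\Lambda$ and $b=2$. Let $y_1=0$ and $y_0=2f_0(1)$, so that $\n{y}_{\sigma+d_2}\le\Lambda^{-\ell/(S-\sigma-d)+o(1)}$ as $\Theta\to\infty$. Any solution in $B_{k_0}$ has:
\[
\n{x}_\sigma\ge\Theta^\sigma x_1\ge\tfrac12\Lambda\Theta^{\sigma+d-S}y_0=\tfrac12(\log\Theta)\n{y}_{\sigma+d_2}
\]
So (\ref{lin}), with $q=2$, fails for any smaller exponent.

For the second claim, take the scalar map $F=\Theta^{d_1-S}f_{\Theta,\alpha}$ with $\alpha=\Theta^{-S}$, where $x$ has frequency $\Theta$ and $y$ has frequency $1$. Then $a=1$, $b=\Theta^{S-d_1}$, and $|F|\le Cb^{-1}\Theta^{-\ell}\log\Theta$ on $B_{k_0}$.

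(iv) Take $d_2=0$ and fix $s>0$. For each $n\ge1$ take a block of $n^2$ frequencies $\theta_j$, each of which carries the coordinates $x_j,x'_j,y_j,y'_j$. This time the norms are:
\[
\n{x}_t=\sup_n\sum_j\theta_j^t(|x_j|+|x'_j|),\qquad\n{y}_t=\sup_{n,j}\theta_j^t\max\{|y_j|,|y'_j|\}
\]
Set $\lambda_j=\theta_j^{\ell/2}$ and $\epsilon_j=\theta_j^{-s}/n$, and choose the frequencies successively so that $\lambda_j\ge2^{n+j}+\sum_{i<j}\epsilon_i^{-1}$. With $\chi$ as in (ii), define $F$ on each block by:
\[
y_j=\lambda_jx_j,\qquad y'_j=\lambda_j(x'_j-\Psi_j),\qquad
\Psi_j=\epsilon_j\,\chi(2y_j/\epsilon_j)\prod_{i<j}\chi(y_i/\epsilon_i)
\]
We have $|\partial\Psi_j/\partial y_j|\le C$. This derivative is non-zero for at most one $j$ in each block, since it can be non-zero only when $\chi(y_j/\epsilon_j)=0$. Moreover:
\[
\sum_{i<j}|\partial\Psi_j/\partial y_i|\le C\lambda_j\epsilon_j\chi(2y_j/\epsilon_j)\le C\theta_j^\ell|x_j|
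\]
The inverse of $DF(x)$ is given by $u_j=v_j/\lambda_j$ and $u'_j=v'_j/\lambda_j+\sum_{i\le j}v_i\,\partial\Psi_j/\partial y_i$, so Condition 5 holds. The same bounds give $\n{DF(x)u}_k\le C(1+\n{x}_{k+2\ell})\n{u}_{k+2\ell}$. Difference quotients converge coordinatewise and are bounded in $Y_{k+1}$, so they converge in $Y_k$. Thus Conditions 1 to 5 hold.

Finally, let $y_j=\epsilon_j$ throughout the $n$th block, all other coordinates being $0$. Then $\n{y}_s=1/n$. The only solution of $F(x)=y$ has $x'_j=\epsilon_j$ in that block, so that $\n{x}_s\ge n$.
\end{proof}

\end{document}
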